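\documentclass[pra,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Force balance fixes the geometric phase of an atom in a magnetic storage ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric phase of an atom in a magnetic storage ring is usually computed for an adiabatic spin at a frozen transverse position. We show that it is fixed by the balance of forces on the atom. In a ring built on a spherical quadrupole of vertical gradient $B_1$, the phase per turn is $2\pi Mg/(g_F\mu_{\rm B}B_1)$, for any axial driving field and any trapped state. We derive this from the three-dimensional Schr\"odinger equation, with an explicit error bound and without the adiabatic, rotating wave, or time averaging approximations. For static and time-orbiting rings built on a ring quadrupole we obtain closed forms, including a speed dependent term that can cancel the phase. In all these rings the first order transverse spread of the phase, which was expected to degrade the fringes, does not accumulate.
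\end{abstract}
\maketitle

\section{Introduction}

Ring shaped magnetic guides offer a route to compact atom gyroscopes. Atoms have been stored in static rings \cite{Sauer,Arnold06}, in time-orbiting ring traps (TORT) \cite{Arnold04,Gupta}, and in time averaged adiabatic potentials (TAAP) \cite{Lesanovsky,Navez}, where condensates have been guided over 15 cm \cite{Pandey}. In each case the field direction turns along the orbit. The resulting geometric phase \cite{Berry} acts as an Aharonov-Bohm flux \cite{AB} and mimics a rotation of the apparatus.

Gauge potentials in magnetic traps were discussed in Refs.~\cite{Ho,Olshanii}. The closest earlier work is that of Zhang and You \cite{ZY06}. They found a phase $2\pi\cos\beta_0$ per turn, where $\cos\beta_0$ is the time averaged axial component of the field direction, and evaluated it numerically for a TORT. They later treated rf dressed rings in the rotating wave approximation \cite{ZY07}. Both papers take the spin to be adiabatic and the transverse position to be frozen. They sample the phase over the cross section of the cloud, conclude that its spread can lower the contrast, and leave a more rigorous treatment open. Nonadiabatic phases are known for one-dimensional rings \cite{Wang}, and rigorous dimensional reductions are known for charged particles in thin waveguides \cite{Haag}. In those two settings the confinement is imposed independently of the field that generates the phase.

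In a storage ring the same field does both, so the spin component that sets the phase also exerts a force. The mean total force on a trapped atom vanishes, and this constrains the phase. The mechanism is analogous to Schiff's screening of nuclear electric dipole moments \cite{Schiff}, whose displacement argument we borrow. To our knowledge it has not been applied to the present problem. It leads to three results. First, for rings built on a spherical quadrupole, such as that of Ref.~\cite{Pandey}, the phase is set by the ratio of gravity to the field gradient, whatever the spin dynamics. Second, for the rings studied in Ref.~\cite{ZY06} it has a closed form, which explains the slope found there numerically and corrects the zero value given for static rings. Third, transverse motion affects the fringes cumulatively only at second order in the size of the cloud.

Section II derives the force balance relation in the adiabatic picture, and Sec.~III applies it to specific rings. Section IV gives the exact quantum treatment and the error bounds, and Sec.~V concludes. The bound for a general adiabatic ring is derived in the appendix.

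\section{Geometric phase and force balance in a storage ring}

We set $\hbar=1$ and $\mu=g_F\mu_{\rm B}$. An atom of mass $M$ and spin $F$ has the Hamiltonian
\begin{equation}
H_{\rm lab}=-\frac{\nabla^2}{2M}+\mu\vec F\cdot\vec B+V .
\label{Hlab}
\end{equation}
The axis $z$ is vertical, and the spin independent potential $V$ includes gravity. Throughout, $V$ and the cylindrical components of $\vec B$ are independent of the azimuth $\phi$. We write $\vec r=(\rho,z)$ and $\vec p=(p_\rho,p_z)$ for the transverse variables.

Suppose for now that the field has period $2\pi/\omega$ and that the spin keeps the projection $m$ on $\vec b=\vec B/|\vec B|$. A bar denotes the average over a period. An atom with orbital angular momentum $\pm k_0$ moves in the transverse potential
\begin{equation}
U=m\mu\overline{|\vec B|}+V+\frac{k_0^2}{2M\rho^2}.
\end{equation}
Let $\vec r_c$ be its minimum, $v=k_0/(M\rho_c)$ the orbital speed, and
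\begin{equation}
\vec f=-\nabla V+\frac{k_0^2}{M\rho^3}\hat e_\rho
\end{equation}
the nonmagnetic force. For general $m$, the result of Ref.~\cite{ZY06} is that a loop of winding number $q$ gives a factor $e^{-i\gamma_C}$ with
\begin{equation}
\gamma_C=2\pi qA,\quad A=A_0(\vec r_c),\quad A_0(\vec r)=-m\overline{b_z}.
\label{gamma}
\end{equation}
Thus $A=\cos\beta_0$ for $m=-1$. Half-integer spins acquire an additional sign $(-1)^q$.

Take any two constants $\vec X=(X_\rho,X_z)$. Let $\partial_X=X_\rho\partial_\rho+X_z\partial_z$, and define
\begin{equation}
\vec c=\hat e_z-\partial_X\vec B .
\label{c}
\end{equation}
Since $\partial_X|\vec B|=\vec b\cdot\partial_X\vec B$, we have the identity
\begin{equation}
A_X\equiv A_0+\frac{\partial_XU}{\mu}
=-m\,\overline{\vec c\cdot\vec b}-\frac{\vec X\cdot\vec f}{\mu}.
\label{AX}
\end{equation}
The gradient of $U$ vanishes at $\vec r_c$. Therefore
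\begin{equation}
A=A_X(\vec r_c)\quad\text{for every }\vec X .
\label{center}
\end{equation}

The meaning of $\vec c$ is as follows. In the frame that follows the atom around the ring, the rotation acts on the spin as a small extra field along $\hat e_z$. A displacement along $\vec X$ compensates for part of this field, and $\vec c$ is the part that remains.

Away from the center, the motion in $U$ gives
\begin{equation}
A_0(\vec r)=A_X(\vec r)+\frac{d}{dt}\frac{\vec X\cdot\vec p}{\mu}.
\label{total}
\end{equation}
This is a relation of hypervirial type \cite{Hirschfelder}. The total derivative does not build up over time, so we are free to choose the most convenient $\vec X$.

\section{Results}

We use the field of Ref.~\cite{ZY06}, together with that of an optional axial wire:
\begin{align}
B_\rho&=-\tfrac12(B_1+B_2z)\rho,\qquad B_\phi=I/\rho,\nonumber\\
B_z&=B_0+B_1z+\tfrac12B_2\left(z^2-\tfrac12\rho^2\right).
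\label{field}
\end{align}

\emph{Spherical quadrupole.} Let $B_2=0$, let $B_1\ne0$ be constant, and let $V=Mgz+V_1(\rho,t)$. The functions $B_0(t)$, $I(t)$, and $V_1$ are arbitrary. This class contains the untilted TAAP ring of Refs.~\cite{Navez,Pandey}, in which $B_0(t)$ is the sum of an audio frequency field and an rf field. It also contains a quadrupole trap plugged by a wire or by a collimated light beam.

The choice $\vec X=\hat e_z/B_1$ makes $\vec c$ vanish everywhere and at all times. Equation (\ref{AX}) gives
\begin{equation}
A=\frac{Mg}{\mu B_1},\qquad
\gamma_C=2\pi q\,\frac{Mg}{g_F\mu_{\rm B}B_1}.
\label{main}
\end{equation}
The sublevel, the radius, the speed, and all properties of the drive have dropped out. The reason is the exact operator equation
\begin{equation}
\dot p_z=-\mu B_1(F_z+A).
\end{equation}
In any state whose mean vertical momentum stays bounded, the long time average of $\langle F_z\rangle$ equals $-A$. An rf dressed spin does not follow $\vec b$, so Sec.~II does not apply to it. We prove in Sec.~IV that Eq.~(\ref{main}) gives the fringe shift for arbitrary spin dynamics.

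\emph{Ring quadrupole.} Now let $B_2>0$ be constant and $V=Mgz$, with $B_0$, $B_1$, and $I$ static or periodic. Equation (\ref{field}) implies
\[
\rho\,\partial_\rho(B_\rho,B_\phi,B_z)=(B_\rho,-B_\phi,-B_2\rho^2/2).
\]
With $\vec X=-2\hat e_\rho/(B_2\rho_c)$ we therefore have $\vec c=2(B_\rho\hat e_\rho-B_\phi\hat e_\phi)/(B_2\rho_c^2)$ at the center. Equations (\ref{AX}) and (\ref{center}) give
\begin{equation}
A=\frac{2}{B_2\rho_c^2}\left[\frac{Mv^2}{\mu}
+m\,\overline{\left(\frac{B_\phi^2-B_\rho^2}{|\vec B|}\right)}\,\right]_{\vec r_c}.
\label{ring}
\end{equation}
No expansion in the thickness of the ring has been made. In the applications below we take $m=-1$ and $\mu<0$.

For a static ring with an azimuthal bias \cite{Arnold06}, and with gravity neglected, $B_\rho=0$ at the center and
\begin{equation}
A=-\frac{2}{B_2\rho_c^2}\left(\frac{B_\phi^2}{|\vec B|}+\frac{Mv^2}{|\mu|}\right)<0 .
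\end{equation}
The value zero given in Ref.~\cite{ZY06} holds on the circle where the quadrupole field vanishes. The centrifugal force and the $1/\rho$ decay of the bias both push the atom outside that circle.

For a TORT, $I=0$ and $B_\rho=-B_2\rho(z-z_0)/2$, where $z_0(t)=-B_1/B_2$. Using $|\vec B|\ge|B_\rho|$ in Eq.~(\ref{ring}), we find for $v\to0$ and any waveform
\begin{equation}
0\le A\le\overline{|z_c-z_0|}/\rho_c .
\end{equation}
This explains why a large phase requires a large oscillation of $B_1$.

The example $B_0=B_2L^2$, $B_1=B_2l\cos\omega t$ of Ref.~\cite{ZY06}, with $g=0$ and $v\to0$, can be solved completely. The potential is even in $z$, and we consider the center in the plane $z=0$. Put $h=L^2-\rho_c^2/4$ and $a=\rho_cl/2$, so that
\[
|\vec B|=B_2\sqrt{h^2+a^2\cos^2\omega t}.
\]
Define $\kappa=a/\sqrt{a^2+h^2}$ and $\kappa'=h/\sqrt{a^2+h^2}$, and let $K$ and $E$ be the complete elliptic integrals of modulus $\kappa$. Equations (\ref{gamma}) and (\ref{ring}) give, respectively,
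\[
A=\frac{2}{\pi}\kappa'K,\qquad
A=\frac{2l}{\pi\kappa\rho_c}\left(E-\kappa'^2K\right).
\]
Equating the two fixes $l/\rho_c$. The relation $h=a\kappa'/\kappa$ then yields
\begin{gather}
\frac{l}{L}=\frac{2\kappa\kappa'K}{\sqrt{E^2-\kappa'^4K^2}},\qquad
\frac{\rho_c^2}{4L^2}=\frac{E-\kappa'^2K}{E+\kappa'^2K},\nonumber\\
\cos\beta_0=\frac{\sqrt{E^2-\kappa'^4K^2}}{\pi\kappa}\,\frac{l}{L}.
\end{gather}
Small $l/L$ corresponds to $\kappa\to1$, where $\cos\beta_0\simeq l/(\pi L)$. This accounts for the numerical law $\cos\beta_0\approx0.3\,l/L$ of Ref.~\cite{ZY06}.

For a thin TORT with a circularly rotating field of magnitude $B_{\rm rot}$, the average of $B_\rho^2/|\vec B|$ is $B_{\rm rot}/2$ to leading order. Hence
\begin{equation}
A\simeq\frac{B_{\rm rot}-2Mv^2/|\mu|}{B_2\rho_c^2}.
\label{thin}
\end{equation}
The phase depends on the speed, because the speed selects the orbit. It vanishes at $v_*\simeq\sqrt{|\mu|B_{\rm rot}/2M}$.

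\emph{Transverse spread.} Let $\sigma$ be the width of the cloud and $\lambda$ the length over which the field direction changes. Sampling $A_0(\vec r)$ over the cloud gives a phase spread of order $2\pi q\sigma/\lambda$. In any ring whose Hessian $U''(\vec r_c)$ is invertible, however, we can choose
\begin{equation}
\vec X=-\mu\,[U''(\vec r_c)]^{-1}\nabla A_0(\vec r_c).
\label{Xopt}
\end{equation}
Then $\nabla A_X(\vec r_c)=0$. By Eq.~(\ref{total}), the entire first order variation of $A_0$ is a time derivative. Only a spread of order $q\sigma^2/\lambda^2$ should accumulate, as Eq.~(\ref{general}) below confirms.

\emph{Examples.} The $^{87}$Rb TAAP ring of Ref.~\cite{Pandey} has $|B_1|=140$ G/cm, $\rho_c=443\ \mu$m, and $|g_F|=1/2$. Equation (\ref{main}) gives $|A|\approx0.22$, or $1.4$ rad per turn. A rotation of the apparatus at the rate $\Omega_r$ gives the Sagnac phase $2\pi qM\rho_c^2\Omega_r$. The geometric phase is thus equivalent to $8\times10^{-4}$ rad/s, about eleven times the rotation rate of the Earth.

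The TORT of Ref.~\cite{Gupta} has $B_2=5300$ G/cm$^2$, $\rho_c\approx1.25$ mm, $B_{\rm rot}=12.6$ G, and $v=51$ mm/s. The leading order formula (\ref{thin}) gives roughly $0.8$ rad per turn, of which the speed dependent term contributes $-0.1$ rad. The phase would vanish near $v_*=0.14$ m/s.

\section{The phase shift from a three-dimensional quantum treatment}

We now return to Eq.~(\ref{Hlab}) and keep all spin components and both transverse coordinates. Let $A$ be a real constant and $S=F_z+A$. We unwrap the angle \cite{Schulman} by writing
\begin{equation}
\Psi=\rho^{-1/2}\sum_{j\in\mathbb Z}e^{-iS(\phi+2\pi j)}\,u(\rho,\phi+2\pi j,z,t).
\label{unwrap}
\end{equation}
The spinor $u$ is defined for all real $\phi$ and is normalized with the measure $d\rho\,d\phi\,dz$. Put $k=-i\partial_\phi$ and $\vec p=-i(\partial_\rho,\partial_z)$. Then $\Psi$ solves the Schr\"odinger equation if $i\partial_tu=Hu$, where
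\begin{equation}
H=\frac{\vec p^{\,2}}{2M}+\frac{(k-S)^2-1/4}{2M\rho^2}+\mu\vec F\cdot\vec B+V .
\label{H}
\end{equation}
From here on, the cylindrical components of a vector are paired with the fixed matrices $(F_x,F_y,F_z)$.

The operator $k$ is conserved. We separate the term that is odd in $k$:
\begin{equation}
H=H_0-\Omega S,\qquad \Omega=\frac{k}{M\rho^2}.
\label{split}
\end{equation}
The Hamiltonian $H_0$ contains the full time dependent Zeeman coupling. It commutes with the reflection $P:\phi\to-\phi$, so it treats the two directions of travel identically. We will show that, for the correct $A$, the term $\Omega S$ has almost no effect.

We assume that $H$ and $H_0$ generate unitary evolutions and denote that of $H_0$ by $U_0(t,t')$. We consider solutions regular enough for the operators below to act on them. In particular, we take $|k|$ to lie near $k_0\gg F+|A|$, so that the centrifugal barrier excludes the axis.

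For any operator $W(t)$, let $\dot W=\partial_tW+i[H,W]$. Equation (\ref{split}) gives
\begin{equation}
(i\partial_t-H_0)Wu=\Lambda u,\qquad \Lambda=i\dot W-\Omega SW .
\label{Lambda}
\end{equation}
Integrating this equation,
\[
(Wu)(T)=U_0(T,0)(Wu)(0)-i\!\int_0^T\!U_0(T,t)\Lambda u\,dt .
\]
Since $U_0$ is unitary, it follows that $\|u(T)-U_0(T,0)u(0)\|\le\epsilon[u]$, where
\begin{equation}
\epsilon[u]=\sum_{t=0,T}\|(W-1)u(t)\|+\int_0^T\|\Lambda u\|\,dt .
\label{bound}
\end{equation}

Consider the interferometer of Ref.~\cite{ZY06}. Two packets start at $\phi=0$ as mirror images, $u_-(0)=Pu_+(0)$, with arbitrary spin and transverse structure. At time $T$ their centers reach $\pm q\pi$, which closes a loop of winding number $q$. Because $U_0$ commutes with $P$,
\begin{equation}
\|u_-(T)-Pu_+(T)\|\le\epsilon\equiv\epsilon[u_+]+\epsilon[u_-].
\label{mirror}
\end{equation}

Write $\phi=q\pi+x$ with $|x|<\pi$, and put $\psi(x)=u_+(q\pi+x,T)$. The two arms enter Eq.~(\ref{unwrap}) through the terms $j=0$ and $j=-q$. The other terms matter only when a packet is longer than the ring. Since $e^{2\pi iqS}=(-1)^{2Fq}e^{2\pi iqA}$, the superposition $(u_++u_-)/\sqrt2$ produces the amplitude
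\begin{equation}
\frac{e^{-iS\phi}}{\sqrt{2\rho}}
\left[\psi(x)+(-1)^{2Fq}e^{2\pi iqA}\,\psi(-x)\right],
\label{fringe}
\end{equation}
with an error of norm at most $\epsilon/\sqrt2$. This is the pattern of a mirror symmetric ring threaded by the flux $A$. At $x=0$ the two terms have equal moduli and the same relative phase for every $\rho$, $z$, and spin component. Protection of multimode fringes by a symmetry between the arms is familiar from Ref.~\cite{Japha}.

Any further phase shift or loss of coherence between the arms is measured by the overlap $C=\langle Pu_+(T)|u_-(T)\rangle$. Equation (\ref{mirror}) gives ${\rm Re}\,C\ge1-\epsilon^2/2$. For $\epsilon<\sqrt2$ we conclude that
\begin{equation}
|C|\ge1-\epsilon^2/2,\qquad |\arg C|\le2\arcsin(\epsilon/2).
\label{contrast}
\end{equation}
For a mixture, the same bounds hold for the averaged $C$, with $\epsilon^2$ replaced by its ensemble average. It remains to choose $A$ and $W$ so that $\epsilon$ is small.

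For the spherical quadrupole class, take $A$ from Eq.~(\ref{main}). The whole $z$ dependence of $H$ and $H_0$ is then
\[
\mu B_1zF_z+Mgz=\mu B_1zS ,
\]
which has the same spin structure as $\Omega S$. We choose the unitary operator
\begin{equation}
W=e^{i\delta p_z},\qquad \delta=\frac{\Omega}{\mu B_1}=\frac{k}{\mu B_1M\rho^2}.
\end{equation}
It commutes with $k$, $\rho$, $p_z$, and $\vec F$, while
\[
W^\dagger zW=z-\delta,\qquad W^\dagger p_\rho W=p_\rho-\frac{2\delta}{\rho}p_z .
\]
The shift of $z$ generates exactly $-\Omega S$. Therefore
\begin{gather}
W^\dagger H_0W=H+\Delta,\label{exact}\\
\Delta=-\frac{\delta}{M\rho}\left(2p_\rho+\frac{3i-2\delta p_z}{\rho}\right)p_z .\nonumber
\end{gather}
The remainder $\Delta$ involves neither the spin nor the drive. We have $\Lambda=-W\Delta$ and $|e^{iy}-1|\le|y|$, so Eq.~(\ref{bound}) gives
\begin{equation}
\epsilon[u]\le\sum_{t=0,T}\|\delta\,p_zu(t)\|+\int_0^T\|\Delta u\|\,dt .
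\label{qbound}
\end{equation}

Equations (\ref{fringe}), (\ref{contrast}), and (\ref{qbound}) establish Eq.~(\ref{main}) for arbitrary $B_0(t)$, $I(t)$, and $V_1(\rho,t)$. The drive need not be periodic, the spin need not be adiabatic, and the trap need not be harmonic. Micromotion and the rf terms dropped in the rotating wave approximation are included. In the model with $\rho$ held fixed, $\Delta$ is absent and the equivalence of $H$ and $H_0$ is exact.

Equation (\ref{exact}) has a simple interpretation. The two arms travel at heights that differ by $2|\delta|$, and each has its gravitational energy shifted by $Mg\delta=\Omega A$. The geometric phase equals the gravitational phase difference between the two heights.

To estimate the size of the bound, we replace each transverse momentum by its rms value $Mv_\perp$. Then
\begin{equation}
\epsilon\approx4|\delta|Mv_\perp+4\pi q\,\frac{Mv_\perp^2}{|\mu B_1|\rho_c}.
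\end{equation}
For the ring of Ref.~\cite{Pandey} at ten revolutions per second, $|\delta|\approx1$ nm. A cloud at 30 nK has $v_\perp\approx2$ mm/s, including micromotion. This gives $\epsilon\approx0.011+0.0025\,q$, compared with $|\gamma_C|\approx1.4\,q$.

Sampling frozen orbits, with $A_0=A-\partial_zU/(\mu B_1)$ and the measured axial frequency of 46 Hz, would instead give an rms phase spread of $0.07\,q$. After one second ($q=20$) that estimate reduces the contrast to about $0.4$. With the above value of $\epsilon$, Eq.~(\ref{contrast}) limits the loss to about $0.2\%$.

For a general adiabatic ring, such as a TORT, $\vec c$ cannot be made to vanish. In the appendix we construct $W$ from the vector (\ref{Xopt}), with $A=A_0(\vec r_c)$. Under the assumptions on the trapped state listed there, the result is
\begin{equation}
\epsilon\lesssim\frac{\Omega_0}{\omega_\perp}s
+q\left(s^2+\frac{\omega}{\omega_L}+\eta+A_v\frac{\Delta k}{k_0}\right)+\epsilon_{\rm out}.
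\label{general}
\end{equation}
Here $\Omega_0=v/\rho_c$, $\omega_\perp$, and $\omega_L$ are the orbital, trap, and Larmor frequencies. The parameter $s=\sigma/\lambda+\omega_\perp/\omega$ measures the transverse motion, and $\eta$ is the amplitude in other spin sublevels. The spread of $k$ is $\Delta k$, and $A_v=|X_\rho/\mu|Mv^2/\rho_c$. The term $\epsilon_{\rm out}$ comes from the tail of the wave function outside the trapping region.

Equation (\ref{general}) justifies Eqs.~(\ref{gamma}) and (\ref{ring}) in three dimensions. Its only term of first order in $s$ is independent of the number of turns.

\section{Conclusion}

The geometric phase in an axially symmetric magnetic ring is tied to the forces that hold the atom. For rings built on a spherical quadrupole it equals $2\pi Mg/(g_F\mu_{\rm B}B_1)$ per turn, within the bound (\ref{qbound}). It can therefore be calibrated from the static gradient alone, and it cannot be tuned away with the axial drive. For ring quadrupoles it is given by Eq.~(\ref{ring}), and in a TORT it can be cancelled by a choice of speed. In both cases its first order transverse spread does not accumulate.

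These results assume axial symmetry, the linear Zeeman effect, and noninteracting atoms. The error bounds are expressed through moments of the actual state. They presuppose that the trap holds the atoms, and the quoted values of $\epsilon$ rest on estimates of those moments.

\appendix
\section{The Error Bound for a General Adiabatic Ring}

We first derive an exact expression for $\Lambda$ and then bound its terms. The bounding step uses two assumptions, in which $\lesssim$ omits constants that depend on $F$ and on the shape of the field.

\begin{enumerate}
\item In a tube around the trap center, $\vec B$ is smooth and nonzero, with $|\mu\vec B|\sim\omega_L$. It varies over the length $\lambda\lesssim\rho_c$ and the time $1/\omega$, and $V$ is static. Both trap frequencies are of order $\omega_\perp$, with $M\omega_\perp^2\lambda^2\sim\omega_L$, as for magnetic confinement. Finally, $\Omega_0\lesssim\omega_\perp\ll\omega\ll\omega_L$.

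\item For $0\le t\le T$, any product of $n\le3$ components of $(\vec r-\vec r_c)/\lambda$ and $\vec p/(M\omega_\perp\lambda)$, applied to $u$, has norm $\lesssim s^n$ in the tube, with $s\ll1$. A factor $\vec b\cdot\vec F-m$ applied first contributes a further factor $\eta$. The values of $|k|$ lie within $\Delta k$ of $k_0$, where $1\lesssim\Delta k\ll k_0$.
\end{enumerate}
The term $\omega_\perp/\omega$ in $s$ allows for micromotion.

Take $\vec X$ from Eq.~(\ref{Xopt}) and $\vec c$ from Eq.~(\ref{c}). Define
\begin{gather}
Y=-\frac{\vec X\cdot\vec p}{\mu}+\vec w\cdot\vec F+\chi,\\
\vec w=\frac{\vec b\times\vec c}{\mu|\vec B|},\qquad
\chi=m\int_0^t\left(\vec c\cdot\vec b-\overline{\vec c\cdot\vec b}\right)dt' .\nonumber
\end{gather}
The term $\vec w\cdot\vec F$ performs the integration by parts used in the adiabatic theorem \cite{Kato}, and $\chi$ does the same for the time average. Outside the tube we cut off $\vec w$ and $\chi$ smoothly. All operators below are local in $\vec r$, and $\epsilon_{\rm out}$ denotes the contribution of that exterior region to Eq.~(\ref{bound}).

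For a function $G(\vec r,t)$, write
\[
DG=\frac{i[\vec p^{\,2},G]}{2M}=\frac{\nabla G\cdot\vec p}{M}-\frac{i\nabla^2G}{2M}.
\]
Also put $N=(k-S)^2-1/4-k_0^2$. Inside the tube, Eq.~(\ref{H}) gives
\begin{align*}
-\frac{d}{dt}\frac{\vec X\cdot\vec p}{\mu}
&=F_z-\vec c\cdot\vec F-\frac{\vec X\cdot\vec f}{\mu}-\frac{X_\rho N}{\mu M\rho^3},\\
\frac{d}{dt}(\vec w\cdot\vec F)
&=\vec c\cdot\vec F-(\vec c\cdot\vec b)(\vec b\cdot\vec F)\\
&\quad+(\partial_t\vec w+D\vec w)\cdot\vec F+\frac{i[N,\vec w\cdot\vec F]}{2M\rho^2},\\
\dot\chi&=m\,\vec c\cdot\vec b-m\,\overline{\vec c\cdot\vec b}+D\chi .
\end{align*}
The second equation uses $i[\vec B\cdot\vec F,\vec w\cdot\vec F]=(\vec w\times\vec B)\cdot\vec F$ and $\mu\vec w\times\vec B=\vec c-(\vec c\cdot\vec b)\vec b$. Adding the three equations and using Eq.~(\ref{AX}), we obtain $\dot Y=S+R$, with
\begin{align}
R={}&(A_X-A)-(\vec c\cdot\vec b)(\vec b\cdot\vec F-m)-\frac{X_\rho N}{\mu M\rho^3}\nonumber\\
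&+(\partial_t\vec w+D\vec w)\cdot\vec F+\frac{i[N,\vec w\cdot\vec F]}{2M\rho^2}+D\chi .
\label{R}
\end{align}

Now let $Z=\Omega Y$, so that
\[
\dot Z=\Omega S+{\cal E},\qquad {\cal E}=\Omega R+(D\Omega)Y .
\]
Equation (\ref{bound}) does not require $W$ to be unitary, and we choose $W=1-iZ-Z^2/2$. Then $i\dot W=\dot Z-\frac i2\{\dot Z,Z\}$, and Eq.~(\ref{Lambda}) becomes
\begin{equation}
\Lambda={\cal E}-\frac i2\{{\cal E},Z\}+\frac i2[\Omega S,Z]+\frac12\Omega SZ^2 .
\label{Lgen}
\end{equation}
No approximation has been made so far.

Assumption 1 gives $|\vec X/\mu|\lesssim1/(M\omega_\perp^2\lambda)$. It follows that $|\vec c|\lesssim1$, $|\vec w|\lesssim1/\omega_L$, and $|\chi|\lesssim1/\omega$. By assumption 2,
\[
\|Yu\|\lesssim s/\omega_\perp,\qquad
\|(W-1)u\|\lesssim s\,\Omega_0/\omega_\perp .
\]
The operation $D$ contributes a factor $\lesssim s\omega_\perp$, because $1/(M\lambda^2)\sim\omega_\perp^2/\omega_L\lesssim s\omega_\perp$.

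The function $A_X-A$ and its gradient vanish at $\vec r_c$, by Eqs.~(\ref{center}) and (\ref{Xopt}). Applied to $u$, the six terms of Eq.~(\ref{R}) are therefore bounded, in order, by constant multiples of
\[
s^2,\quad \eta,\quad A_v\frac{\Delta k}{k_0},\quad
\frac{\omega}{\omega_L},\quad\frac{\Omega_0}{\omega_L},\quad
\frac{s\omega_\perp}{\omega}\le s^2 .
\]
In addition, $\|(D\Omega)Yu\|\lesssim\Omega_0s^2$. Thus $\|{\cal E}u\|\lesssim\Omega_0\Gamma$, where $\Gamma$ is the expression in parentheses in Eq.~(\ref{general}).

Commuting $Z$ through a smooth coefficient or a spin matrix produces a factor $\lesssim\Omega_0/\omega_L$. The last three terms of Eq.~(\ref{Lgen}), applied to $u$ and divided by $\Omega_0$, are then bounded by constant multiples of
\[
s\Gamma+\Omega_0/\omega_L,\qquad \Omega_0/\omega_L,\qquad s^2+\Omega_0/\omega_L .
\]
Each of these is $\lesssim\Gamma$, so $\|\Lambda u\|\lesssim\Omega_0\Gamma$. Inserting this in Eq.~(\ref{bound}) for both arms, with $\Omega_0T\simeq q\pi$, gives Eq.~(\ref{general}).

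For a static ring, $\chi=0$ and $\partial_t\vec w=0$, and the uncertainty relation gives $\omega_\perp/\omega_L\lesssim\sigma^2/\lambda^2$. The same steps then apply with $s=\sigma/\lambda$ and with $\omega/\omega_L$ replaced by $\omega_\perp/\omega_L$.

\end{document}
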